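\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ce}{{\mathcal C}}
\newcommand{\Ke}{{\mathcal K}}
\newcommand{\crit}{\operatorname{crit}}

\numberwithin{equation}{section}
\begin{document}

\title[$C^{(n)}$-extendible cardinals and Vop\v{e}nka's Principle]{$C^{(n)}$-extendible cardinals and Vop\v{e}nka's Principle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bagaria, for $n\geq 1$ Vop\v{e}nka's Principle holds for $\Pi_{n+1}$ classes exactly when there is a $C^{(n)}$-extendible cardinal, and the first such cardinal is the first one that reflects all $\Sigma_{n+2}$ classes of structures. We give a short proof of both assertions, with and without parameters. Kunen's Theorem and the Tarski--Vaught test show that the critical point of \emph{any} elementary embedding between two $\Sigma_{n+1}$-correct ranks is $C^{(n)}$-extendible in the domain. This one fact replaces the auxiliary clubs, the pressing-down arguments and the compositions of embeddings found in earlier proofs.
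\end{abstract}
\maketitle

\section{Introduction}

We work in ZFC. Write $M\preceq_m N$ if $M$ is a $\Sigma_m$-elementary substructure of $N$, and put $C^{(m)}=\{\alpha : V_\alpha\preceq_m V\}$. We take for granted the elementary facts about these classes (see \cite{K}, Section 0, and \cite{B}, Section 1). For $m\geq 1$, $C^{(m)}$ is a closed unbounded class of uncountable cardinals and has a $\Pi_m$ definition. The relation $x=V_\alpha$ is $\Pi_1$. If $\alpha<\beta$ are in $C^{(m)}$, then $V_\alpha\preceq_m V_\beta$. And if $M\preceq_m N$, then $\Pi_{m+1}$ statements about elements of $M$ pass down from $N$ to $M$.

The main result of Bagaria \cite{B}, which builds on his work with Casacuberta, Mathias and Rosick\'y \cite{BCMR}, uses these classes to measure the fragments of Vop\v{e}nka's Principle. It says that for $n\geq 1$ the following are equivalent: the principle for parameter-free $\Pi_{n+1}$ classes, the existence of a cardinal that reflects all $\Sigma_{n+2}$ classes, the existence of a $C^{(n)}$-extendible cardinal, and the existence of a $C^{(n)+}$-extendible cardinal. Moreover, the least cardinals of these three kinds coincide. When parameters are allowed, the reflecting cardinals are the $C^{(n)}$-extendible cardinals and their limits. We prove all of this in Section \ref{secVP}.

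The difficulty is to produce embeddings that send their critical point above the height of their domain. In \cite{B} this is done twice. Theorem 4.12 there starts from Vop\v{e}nka's Principle. It forms the function that records the first failure of extendibility, the club of its closure points, and structures built from that club and its limit points, and it computes the complexity of each. Theorem 4.16 starts from reflection. It uses a different class, whose members are closed under witnesses to extendibility, and then composes embeddings inductively along the critical sequence. Other routes are known. For the full principle, Hamkins (\cite{H}, Theorem 6 and Lemma 1) stabilizes the critical point by pressing down, and then raises its image by a transfinite induction in which embeddings are composed. Gitman and Hamkins \cite{GH} stratify the first of these steps, for generic embeddings. Mohammd \cite{Mo} treats the version with parameters through choiceless variants of extendibility and supercompactness.

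We shall see that nothing has to be built into the structures to control the embedding, and that the embedding need not be improved afterwards. If $\lambda,\mu\in C^{(n+1)}$ and $j:V_\lambda\to V_\mu$ is elementary with critical point $\kappa$, then $V_{j(\kappa)}\preceq_{n+2}V_\mu$ (Lemma \ref{gain}). This is one level more than we assumed, and it is enough to put any first failure of $C^{(n)+}$-extendibility of $\kappa$ in $V_\lambda$ below $j(\kappa)$, where $j$ itself refutes it (Theorem \ref{key}). Both theorems of \cite{B} then follow in a few lines. So does the later theorem of Tsaprounis \cite{T} and of Gitman and Hamkins \cite{GH} that $C^{(n)}$-extendibility and $C^{(n)+}$-extendibility are the same property.

The ingredients have a history. Applying Kunen's Theorem to a definable ordinal, and restricting $j$ to a least counterexample, are both steps in the proof of \cite{B}, Theorem 4.12. The closest precedent we know for Section \ref{secext} is Wilson's work on weakly remarkable cardinals (\cite{W}, Theorem 1.3 and Section 2). He uses $\Sigma_2$-correctness to pass from the weak to the strong form of remarkability, and he obtains a fixed point from a least witness to its failure. Our contribution is to put these ideas in the form of Lemma \ref{gain} and Theorem \ref{key}, and to reduce the whole characterization to them.

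The only substantial result we quote is the following, which is also quoted in \cite{B} and \cite{H}.

\begin{theorem}[Kunen \cite{Ku}; see \cite{K}, 23.14]
For every ordinal $\rho$, the identity is the only elementary embedding of $V_{\rho+2}$ into itself.
\end{theorem}

\section{$C^{(n)}$-extendible cardinals}
\label{secext}

In this section and the next, $n\geq 1$. Recall that if $\lambda\in C^{(1)}$ and $j:V_\lambda\to V_\mu$ is elementary with critical point $\kappa$, then $\mu$ is a limit ordinal with $\mu\geq\lambda$, $\kappa$ is inaccessible, and $j$ is the identity on $V_\kappa=H_\kappa$. Also, $j\restriction V_\alpha:V_\alpha\to V_{j(\alpha)}$ is elementary for each $\alpha<\lambda$.

\begin{lemma}
\label{gain}
Let $m\geq 1$, let $\lambda,\mu\in C^{(m)}$, and let $j:V_\lambda\to V_\mu$ be elementary with critical point $\kappa$. Then:
\begin{enumerate}
\item Every ordinal fixed by $j$ is less than $\kappa$.
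\item $V_\kappa\preceq_{m+1}V_\lambda$ and $V_{j(\kappa)}\preceq_{m+1}V_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $j(\rho)=\rho$, then $j\restriction V_{\rho+2}$ is the identity by Kunen's Theorem, so $\rho<\kappa$.

(2). We check the Tarski--Vaught condition. Suppose $V_\lambda\models\exists x\,\varphi(x,a)$, where $\varphi$ is $\Pi_m$ and $a\in V_\kappa$. Since $V_\lambda\preceq_m V_\mu$, the least rank $\rho$ of a witness is the same in $V_\lambda$ as in $V_\mu$. As $j(a)=a$, it follows that $j(\rho)=\rho$. So by (1) there is a witness in $V_\kappa$. This proves $V_\kappa\preceq_{m+1}V_\lambda$. Applying $j$, one formula at a time, we get $V_{j(\kappa)}\preceq_{m+1}V_\mu$.
\end{proof}

\begin{definition}[\cite{B}, \cite{BCMR}]
\label{defext}
A cardinal $\kappa$ is \emph{$C^{(n)}$-extendible} if for each $\gamma>\kappa$ there are $\nu$ and an elementary $e:V_\gamma\to V_\nu$ with $\crit(e)=\kappa$ and $\gamma<e(\kappa)\in C^{(n)}$. It is \emph{$C^{(n)+}$-extendible} if for each $\gamma>\kappa$ in $C^{(n)}$ there is such an $e$ with $\nu\in C^{(n)}$.
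\end{definition}

The second property implies the first, by restricting embeddings.

Call $\gamma$ an \emph{obstacle} for an ordinal $\alpha$ if $\alpha<\gamma\in C^{(n)}$ and there is no elementary $e:V_\gamma\to V_\nu$ with $\nu\in C^{(n)}$, $\crit(e)=\alpha$ and $\gamma<e(\alpha)\in C^{(n)}$. Thus the ordinals with no obstacle are exactly the $C^{(n)+}$-extendible cardinals. The requirements on $e$, $\nu$, $V_\gamma$ and $V_\nu$ are $\Pi_n$, so ``$y$ is an obstacle for $\alpha$'' is expressed by a $\Pi_{n+1}$ formula $\theta(\alpha,y)$. Let $\sigma(\alpha)$ be the $\Sigma_{n+2}$ formula $\exists y\,\theta(\alpha,y)$. Whenever $\alpha<\lambda\in C^{(n+1)}$, the rank $V_\lambda$ evaluates $\theta$ correctly, and therefore
\begin{equation}
\label{obst}
V_\lambda\models\sigma(\alpha)\quad\mbox{if and only if}\quad\alpha\mbox{ has an obstacle below }\lambda .
\end{equation}

\begin{theorem}
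\label{key}
Let $\lambda,\mu\in C^{(n+1)}$ and let $j:V_\lambda\to V_\mu$ be elementary with critical point $\kappa$. Then $\kappa$ has no obstacle below $\lambda$. If moreover $\mu\in C^{(n+2)}$, then $j(\kappa)$ is $C^{(n)+}$-extendible.
\end{theorem}

\begin{proof}
By Lemma \ref{gain}, $V_{j(\kappa)}\preceq_{n+2}V_\mu$. In particular, $j(\kappa)\in C^{(n+1)}$.

Suppose $\kappa$ has an obstacle below $\lambda$, and let $\gamma$ be the least one. Then $\sigma(\kappa)$ holds in $V_\mu$, hence in $V_{j(\kappa)}$, and so $\gamma<j(\kappa)$ by \eqref{obst}. Also $j(\gamma)\in C^{(n)}$, because $\gamma\in C^{(n)}$ and both $V_\lambda$ and $V_\mu$ compute $C^{(n)}$ correctly. But now $j\restriction V_\gamma:V_\gamma\to V_{j(\gamma)}$ shows that $\gamma$ is not an obstacle for $\kappa$, a contradiction.

Thus $V_\lambda\models\neg\sigma(\kappa)$, and so $V_\mu\models\neg\sigma(j(\kappa))$. If $\mu\in C^{(n+2)}$, then $\neg\sigma(j(\kappa))$ holds in $V$.
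\end{proof}

\section{Vop\v{e}nka's Principle}
\label{secVP}

The members of a class of structures are always assumed to have a common type. \emph{Vop\v{e}nka's Principle}, VP, is the schema saying that in each proper class of structures, definable with parameters, some member embeds elementarily into a different one. Lightface $\Sigma_m$ and $\Pi_m$ refer to definitions without parameters, and boldface $\mathbf{\Sigma}_m$ and $\mathbf{\Pi}_m$ to definitions with parameters.

\begin{definition}[\cite{B}]
$VP(\Gamma)$ is VP for those $\Gamma$ classes whose type consists of one binary and one unary relation symbol.

An infinite cardinal $\kappa$ \emph{reflects} a class $\Ce$ of structures if each $B\in\Ce$ receives an elementary embedding from some $A\in\Ce\cap H_\kappa$. For boldface $\Gamma$, $VP(\kappa,\Gamma)$ says that $\kappa$ reflects each $\Gamma$ proper class of structures whose type and defining parameters lie in $H_\kappa$.
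\end{definition}

We begin with the easier direction (\cite{B}, Theorem 4.11). The argument is the usual one. By evaluating the definition of the class in $V_{j(\kappa)}$, we avoid having to prove first that $\kappa\in C^{(n+2)}$.

\begin{theorem}
\label{easy}
A $C^{(n)}$-extendible cardinal $\kappa$ reflects each class of structures, proper or not, that has its type in $H_\kappa$ and is $\Sigma_{n+2}$ definable from parameters in $H_\kappa$.
\end{theorem}

\begin{proof}
Let $\Ce=\{A:\exists y\,\varphi(y,A,b)\}$ be such a class, with $\varphi$ a $\Pi_{n+1}$ formula and $b\in V_\kappa$. Let $B\in\Ce$, say $\varphi(x,B,b)$. Choose $\lambda\in C^{(n+1)}$ above $\kappa$ with $x,B\in V_\lambda$, and an elementary $j:V_\lambda\to V_\mu$ with critical point $\kappa$ and $\lambda<j(\kappa)\in C^{(n)}$. A $\Pi_{n+1}$ statement about elements of $V_\lambda$ passes down from $V$ to $V_{j(\kappa)}$, down from $V_{j(\kappa)}$ to $V_\lambda$, and back up from $V_\lambda$ to $V$. Hence, for all $y,A\in V_\lambda$,
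\begin{equation}
\label{correct}
\varphi(y,A,b)\quad\mbox{if and only if}\quad V_{j(\kappa)}\models\varphi(y,A,b).
\end{equation}
Since $j$ fixes the type and all of its formulas, $j\restriction B:B\to j(B)$ is elementary. So $x$, $B$ and $j\restriction B$ witness in $V_\mu$ that
\begin{equation}
\label{pull}
\exists y,A\in V_{j(\kappa)}\ \exists e\ \bigl((V_{j(\kappa)}\models\varphi(y,A,b))\wedge e:A\to j(B)\mbox{ is elementary}\bigr).
\end{equation}
Pulling this back by $j$, we get $y,A\in V_\kappa$ with $V_\kappa\models\varphi(y,A,b)$, and an elementary $e:A\to B$. As $j$ fixes $y$, $A$ and $b$, we have $V_{j(\kappa)}\models\varphi(y,A,b)$. So $A\in\Ce$ by \eqref{correct}.
\end{proof}

The hypothesis on the type is in fact redundant. Omitting $e$ from \eqref{pull} shows that $\Ce$, if nonempty, has a member in $V_\kappa$.

We turn to the converse (\cite{B}, Theorem 4.12 and the remark after it).

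\begin{theorem}
\label{vp}
If $VP(\Pi_{n+1})$ holds, then some cardinal is $C^{(n)+}$-extendible. If $VP(\mathbf{\Pi}_{n+1})$ holds, then there are arbitrarily large such cardinals.
\end{theorem}

\begin{proof}
Let $\eta=0$ in the first case, and let $\eta$ be any ordinal in the second. Suppose that every $\alpha>\eta$ has an obstacle. Let $\Ce$ consist of the structures
$$\langle V_{\lambda+1},\in,\{\eta\}\rangle$$
such that $\eta<\lambda\in C^{(n+1)}$, $\lambda$ has cofinality $\omega$, and $V_\lambda\models\forall\alpha>\eta\ \sigma(\alpha)$. The last two conditions are first-order over $V_{\lambda+1}$, so $\Ce$ is $\Pi_{n+1}$ in $\eta$, and needs no parameter if $\eta=0$. The ordinals $\lambda\in C^{(n+1)}$ such that each $\alpha$ with $\eta<\alpha<\lambda$ has an obstacle below $\lambda$ form a closed unbounded class. So by \eqref{obst}, $\Ce$ is a proper class.

Hence there is an elementary $j:V_{\lambda+1}\to V_{\mu+1}$ between two members of $\Ce$ with $\lambda\neq\mu$. Note that $j(\eta)=\eta$ and $j(\lambda)=\mu$. If $s:\omega\to\lambda$ is cofinal, then $j(s)=j\circ s$ is cofinal in $\mu$, so $j$ moves some ordinal below $\lambda$. Thus $j\restriction V_\lambda:V_\lambda\to V_\mu$ has a critical point $\kappa$, and $\kappa>\eta$ by Lemma \ref{gain}(1). By the definition of $\Ce$, $\kappa$ has an obstacle below $\lambda$. This contradicts Theorem \ref{key}.
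\end{proof}

\begin{corollary}[\cite{B}, 4.13]
\label{main}
For $n\geq 1$, these statements are equivalent:
\begin{enumerate}
\item $VP(\Pi_{n+1})$.
\item Some cardinal $\kappa$ satisfies $VP(\kappa,\mathbf{\Sigma}_{n+2})$.
\item Some cardinal is $C^{(n)}$-extendible.
\item Some cardinal is $C^{(n)+}$-extendible.
\end{enumerate}
The equivalence also holds with $VP(\mathbf{\Pi}_{n+1})$ in (1) and a proper class of cardinals in each of (2)--(4).
\end{corollary}

\begin{proof}
In both versions, Theorem \ref{vp} gives (1)$\Rightarrow$(4), we have noted that (4)$\Rightarrow$(3), and Theorem \ref{easy} gives (3)$\Rightarrow$(2). For (2)$\Rightarrow$(1), take $\kappa$ as in (2) with the parameters, if any, in $H_\kappa$, and reflect a member of the class that lies outside $H_\kappa$.
\end{proof}

\begin{corollary}[\cite{B}, 4.15]
These schemata are equivalent:
\begin{enumerate}
\item VP.
\item For all $n$, $VP(\Pi_n)$.
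\item For all $n$, some cardinal is $C^{(n)}$-extendible.
\item For all $n$, some cardinal is $C^{(n)+}$-extendible.
\item For all $n$, arbitrarily large cardinals $\kappa$ satisfy $VP(\kappa,\mathbf{\Sigma}_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{main}, (2)--(4) are equivalent, and clearly (5)$\Rightarrow$(1)$\Rightarrow$(2). Assume (2). If the $C^{(n)+}$-extendible cardinals were bounded, their supremum $\eta$ would be definable without parameters. So would the class $\Ce$ in the proof of Theorem \ref{vp}, and that proof would give a contradiction. Now (5) follows from Theorem \ref{easy}.
\end{proof}

It remains to locate the reflecting cardinals. For an ordinal $\eta$, let
$$\Ke_\eta=\{\langle V_\lambda,\in,\{\eta,\alpha\}\rangle:\eta<\alpha<\lambda\in C^{(n+1)}\}.$$
This proper class is $\Pi_{n+1}$ in $\eta$, and $\Ke_0$ needs no parameter.

\begin{theorem}
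\label{refl}
If $\kappa>\eta$ reflects $\Ke_\eta$, then the interval $(\eta,\kappa]$ contains a $C^{(n)+}$-extendible cardinal.
\end{theorem}

\begin{proof}
Take $\mu\in C^{(n+2)}$ above $\kappa$. By reflection there is an elementary
$$j:\langle V_\lambda,\in,\{\eta,\alpha\}\rangle\to\langle V_\mu,\in,\{\eta,\kappa\}\rangle$$
with $\lambda\in C^{(n+1)}$ and $\eta<\alpha<\lambda<\kappa$. Then $j(\eta)=\eta$ and $j(\alpha)=\kappa>\alpha$. So $j$ has a critical point $\delta\leq\alpha$, and $\delta>\eta$ by Lemma \ref{gain}(1). Thus $\eta<j(\delta)\leq\kappa$, and $j(\delta)$ is $C^{(n)+}$-extendible by Theorem \ref{key}.
\end{proof}

\begin{corollary}[\cite{B}, 4.16 and 4.17]
\label{least}
If $\kappa$ is the least cardinal with one of the following properties, then it is the least cardinal with each of them:
\begin{enumerate}
\item $\kappa$ is $C^{(n)+}$-extendible.
\item $\kappa$ is $C^{(n)}$-extendible.
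\item $VP(\kappa,\mathbf{\Sigma}_{n+2})$.
\item $\kappa$ reflects every $\Pi_{n+1}$ proper class of structures.
\item $\kappa$ reflects every $\Pi_{n+1}$ proper class of structures $\langle V_\lambda,\in,A\rangle$ with $A\subseteq V_\lambda$.
\item $\kappa$ reflects $\Ke_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each property follows from (1), by Theorem \ref{easy} and the remark after it, and each implies (6). By Theorem \ref{refl}, a cardinal satisfying (6) is greater than or equal to one satisfying (1).
\end{proof}

\begin{corollary}[\cite{B}, 4.18]
\label{limits}
For an infinite cardinal $\kappa$, these statements are equivalent:
\begin{enumerate}
\item $VP(\kappa,\mathbf{\Pi}_{n+1})$.
\item $VP(\kappa,\mathbf{\Sigma}_{n+2})$.
\item $\kappa$ is $C^{(n)}$-extendible or is a limit of $C^{(n)}$-extendible cardinals.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (3), a type and parameters from $H_\kappa$ lie in $H_\delta$ for some $C^{(n)}$-extendible $\delta\leq\kappa$, so Theorem \ref{easy} gives (2). Trivially (2) implies (1). Under (1), $\kappa$ reflects $\Ke_\eta$ for all $\eta<\kappa$, so Theorem \ref{refl} gives (3).
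\end{proof}

Since Theorem \ref{easy} covers all classes, the last two corollaries are unchanged if the classes are not required to be proper. This completes the proof of Bagaria's theorem.

The same argument compares the two notions of Definition \ref{defext} at every cardinal. The equivalence of (1) and (2) below is due to Tsaprounis \cite{T} and to Gitman and Hamkins (\cite{GH}, Theorem 15). Condition (3) resembles the Magidor-style characterization of Bagaria and Poveda \cite{BP}, but it asks for only one embedding.

\begin{corollary}
For a cardinal $\kappa$, these statements are equivalent:
\begin{enumerate}
\item $\kappa$ is $C^{(n)}$-extendible.
\item $\kappa$ is $C^{(n)+}$-extendible.
\item $\kappa=e(\crit(e))$ for some elementary $e:V_\beta\to V_\nu$ with $\beta\in C^{(n+1)}$ and $\nu\in C^{(n+2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{key} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Given (1), take $\nu\in C^{(n+2)}$ above $\kappa$, and run the proof of Theorem \ref{easy} for $\Ce=\Ke_0$ and $B=\langle V_\nu,\in,\{0,\kappa\}\rangle$. We may add to \eqref{pull} the clause $e(\crit(e))=j(\kappa)$, since $j\restriction B$ satisfies it. The embedding obtained by pulling back is then as in (3).
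\end{proof}

\section{Supercompact cardinals}

One level lower, the corresponding results concern supercompactness. They are due to Magidor \cite{M} and to the authors of \cite{BCMR} and \cite{B}; the analogue of Corollary \ref{limits} is credited in \cite{B} to Asper\'o. Our proof covers them too.

\begin{proposition}
Corollaries \ref{main}, \ref{least} and \ref{limits} hold for $n=0$ if both ``$C^{(n)}$-extendible'' and ``$C^{(n)+}$-extendible'' are read as ``supercompact''.
\end{proposition}

\begin{proof}
Now call $\gamma>\alpha$ an obstacle for $\alpha$ if $\alpha$ is not a $\gamma$-supercompact cardinal. In terms of ultrafilters on $\mathcal{P}_\alpha(\gamma)$, this is decided correctly in $V_{\gamma+\omega}$. So the statement that $y=V_{\gamma+\omega}$ for some obstacle $\gamma\in y$ for $\alpha$ is expressed by a $\Pi_1$ formula $\theta(\alpha,y)$. The resulting $\sigma$ is $\Sigma_2$, and it satisfies \eqref{obst} for $\lambda\in C^{(1)}$.

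In the proof of Theorem \ref{key} we get $\gamma<j(\kappa)$ as before. Then
$$\{X\subseteq\mathcal{P}_\kappa(\gamma):j''\gamma\in j(X)\}$$
is a $\kappa$-complete fine normal ultrafilter, so again $\gamma$ is not an obstacle. The rest of that proof, and the proofs of Theorems \ref{vp} and \ref{refl}, need no change.

For Theorem \ref{easy}, let $\kappa$ be supercompact and suppose $\varphi(x,B,b)$, where $\varphi$ is $\Pi_1$, $b\in V_\kappa$ and $x,B\in V_\lambda$ with $\lambda>\kappa$. Take an elementary $j:V\to M$ with critical point $\kappa$ and $j(\kappa)>\lambda$, where $M$ is transitive and closed under sequences of length $|V_\lambda|$. Then $x$, $B$ and $j\restriction B$ belong to $M$, and $M\models\varphi(x,B,b)$. So in $M$ some member of the class, of rank less than $j(\kappa)$, embeds elementarily into $j(B)$. Pulling back by $j$ gives a member of $\Ce\cap V_\kappa$ that embeds elementarily into $B$. The three corollaries now follow as before.
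\end{proof}

\end{document}
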